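\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[a4paper,scale=0.75]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\theoremstyle{remark}
\newtheorem{exmp}{Example}

\newcommand{\R}{\mathbb{R}}

\title{A Short Proof of the $2k$-Point Theorem\\
for Treelike $k$-Dissimilarities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-dissimilarity assigns a real number to each $k$-element subset of
a finite set~$X$. An edge-weighted tree with leaf-set $X$ provides one
by assigning to each subset the weight of the subtree that it spans.
Herrmann, Huber, Moulton and Spillner proved that a $k$-dissimilarity
comes from a tree, or from an equidistant tree, as soon as it does so on
every $2k$-element subset, and that $2k-1$ elements are not enough when
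$k\ge 3$. Their proof rests on the tree reconstruction theorem of Pachter
and Speyer. We replace that theorem by an elementary observation: a real
function on $2m-1$ points is determined by the sums of its minimum and
maximum over the $m$-element subsets. The resulting proof never
reconstructs the shape of a tree from a $k$-dissimilarity, treats the
rooted and unrooted cases together, and quotes only the classical case
$k=2$. For sharpness, a map that is constant on all but one subset
suffices.
\end{abstract}

\section{Introduction}

Distance-based methods in phylogenetics rely on two classical facts: an
edge-weighted tree is determined by the distances between its leaves, and
whether given distances come from a tree can be decided by looking at four
points at a time (see e.g.\ \citealp{SS03}). \citet{PS04} suggested working
instead with the weights of the subtrees spanned by $k$ leaves. They showed
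that these weights still determine the tree if it has at least $2k-1$
leaves, and asked how to recognize the maps that arise in this way. The
purpose of this note is to give a simpler proof of the answer found by
\citet{HHMS12}.

We need a few definitions to state it. Let $X$ be a finite set with
$|X|\ge 3$. A \emph{weighted tree} on $X$ is a finite tree $T$ with
leaf-set $X$ and a real weight on each edge, such that the \emph{interior}
edges, those not incident to a leaf, have non-negative weight. We write
$d_T(u,v)$ for the weight of the path between vertices $u$ and $v$, and
$D_T(A)$ for the weight of the subtree \emph{spanned} by $A\subseteq X$,
that is, the smallest subtree containing~$A$.

A \emph{$k$-dissimilarity} on $X$ is a map $D:\binom Xk\to\R$, and $T$
\emph{represents} $D$ if $D(A)=D_T(A)$ for all $A\in\binom Xk$. We say that
$D$ is \emph{treelike} if it is represented by a weighted tree with no
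negative weights, and \emph{equidistant} if it is represented by a weighted
tree in which some non-leaf vertex, the \emph{root}, has the same distance
to all leaves. As in \citet{HHMS12}, edges incident to leaves may have
negative weight in the equidistant case. Those authors also exclude
interior edges of weight~$0$ and non-root vertices of degree~$2$. This
makes no difference, as the former can be contracted and the latter
suppressed.

\begin{theorem}[\citealp{HHMS12}]\label{main}
Let $k\ge 2$ and $|X|\ge 2k$.
\begin{enumerate}
\item[(i)] A $k$-dissimilarity on $X$ is treelike (respectively,
equidistant) if and only if all of its restrictions to $2k$-element subsets
are treelike (respectively, equidistant).
\item[(ii)] If $k\ge 3$, then some $k$-dissimilarity on $X$ is neither
treelike nor equidistant, although all of its restrictions to
$(2k-1)$-element subsets are both.
\end{enumerate}
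\end{theorem}

The original proof of (i) patches together the pairwise distances in the
trees that represent the restrictions, and then applies the case $k=2$. We
keep this patching step. The difficulty is to show that the distances agree
on overlaps, and for this the original proof quotes the theorem of Pachter
and Speyer. That theorem is proved in four stages: the quartets of the tree
are identified by contracting subtrees and checking the trees with five
leaves, the shape of the tree is recovered from its quartets, the interior
weights are computed, and finally so are the remaining weights. The
equidistant case is then deduced by shifting weights, removing the root and
restoring it. Other routes to reconstruction or recognition use an
auxiliary tree metric \citep{LYP06,BR17}, split decompositions \citep{HM12},
or cherries and quartets \citep{BR15}. They too identify the edges of the
tree and the weight of each.

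Here we go directly from $D_T$ to $d_T$. For two leaves $a,b$ and a set $R$
of other leaves, the difference $D_T(R\cup\{a\})-D_T(R\cup\{b\})$ is the
minimum plus the maximum over $x\in R$ of $\frac12(d_T(a,x)-d_T(b,x))$.
Written in terms of paths, this formula appears in
\citet[Section~3]{BR15}, where it serves to detect cherries and quartets.
Our main point, which we have not seen elsewhere, is that it can be
inverted by one identity about real numbers (Lemma~\ref{lem:minmax}). This
replaces all four stages above. It also allows negative weights at the
leaves, so the equidistant case needs no argument of its own.

Section~\ref{sec:prelim} contains the formula just mentioned. We prove
part~(i) of Theorem~\ref{main} in Section~\ref{sec:distances} and part~(ii)
in Section~\ref{sec:sharp}.

\section{Preliminaries on weighted trees}\label{sec:prelim}

Being treelike and being equidistant both pass to the restriction to a
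subset $Y\subseteq X$ with $|Y|\ge\max\{k,3\}$. Indeed, take the subtree
spanned by $Y$ and, in the equidistant case, root it where the paths from
the old root enter it. For $k=2$ there is a classical converse, given by
the 4-point and ultrametric conditions (see \citealp{Bun71}, and
\citealp[Theorem~7.2.5 and Corollary~7.2.7]{SS03}). It is the only result
that we use without proof.

\begin{theorem}\label{thm:classical}
Let $|X|\ge 4$. A $2$-dissimilarity on $X$ is treelike (respectively,
equidistant) if all of its restrictions to $4$-element subsets are.
\end{theorem}

We abbreviate $R\cup\{a\}$ to $Ra$ and $R\cup\{a,b\}$ to $Rab$. The first
equation below is the familiar expression for the distance from a leaf to
a subtree.

\begin{lemma}\label{lem:leaf}
Let $T$ be a weighted tree on $X$, let $a,b\in X$ be distinct, and put
$q(x):=\frac12\bigl(d_T(a,x)-d_T(b,x)\bigr)$. Then, for every non-empty
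$R\subseteq X\setminus\{a,b\}$,
\begin{align}
D_T(Rab)-D_T(Rb)&=\tfrac12 d_T(a,b)+\min_R q, \label{eq:add}\\
D_T(Ra)-D_T(Rb)&=\min_R q+\max_R q. \label{eq:swap}
\end{align}
\end{lemma}

\begin{proof}
For $x\in R$, let $\bar x$ be the vertex at which the path from $x$ to $b$
joins the path from $a$ to $b$, so that
$d_T(a,\bar x)=\frac12 d_T(a,b)+q(x)$. The subtree spanned by $Rab$ arises
from the one spanned by $Rb$ by adding the path from $a$ to the first of
the vertices $\bar x$. This first vertex minimizes $d_T(a,\bar x)$, because
the edges between the vertices $\bar x$ are interior and so have
non-negative weight. This proves~\eqref{eq:add}. Exchanging $a$ and $b$
gives $D_T(Rab)-D_T(Ra)=\frac12 d_T(a,b)-\max_R q$, and subtracting this
from \eqref{eq:add} gives~\eqref{eq:swap}.
\end{proof}

The case $c=0$ of the following consequence is the well-known fact that
$d_T$ determines $D_T$ (see e.g.\ \citealp{BC09}).

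\begin{cor}\label{cor:shift}
Let $A$ be a set of at least two common leaves of weighted trees $T$
and~$T'$. If $d_T-d_{T'}$ takes the same value $c$ on all pairs of distinct
elements of $A$, then $D_T(A)-D_{T'}(A)=c\,|A|/2$.
\end{cor}

\begin{proof}
For $|A|=2$ this is the hypothesis. Otherwise write $A=Rab$ as in
Lemma~\ref{lem:leaf}. Both trees give the same function $q$ on $R$. So, by
\eqref{eq:add}, passing from $Rb$ to $A$ adds $c/2$ to $D_T-D_{T'}$, and
the claim follows by induction.
\end{proof}

\section{Determining distances}\label{sec:distances}

We first show how to solve Equation~\eqref{eq:swap} for $q$.

\begin{lemma}\label{lem:minmax}
Let $m\ge 1$ and $|W|=2m-1$. A function $q:W\to\R$ is determined by the
numbers $f(R):=\min_R q+\max_R q$, $R\in\binom Wm$.
\end{lemma}

\begin{proof}
Let $q_1\le\dots\le q_{2m-1}$ be the values of $q$, and fix $x\in W$. Among
the $m$-element sets containing $x$, we maximize $f$ by choosing the other
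$m-1$ elements with values as large as possible, and we minimize $f$ by
choosing them with values as small as possible. Thus
\[
\max_{R\ni x}f(R)=\min\{q(x),q_m\}+q_{2m-1},\qquad
\min_{R\ni x}f(R)=q_1+\max\{q(x),q_m\}.
\]
Adding these equations, we obtain
\[
\max_{R\ni x}f(R)+\min_{R\ni x}f(R)=q(x)+(q_1+q_m+q_{2m-1}).
\]
Hence $f$ determines $q$ up to an additive constant. As adding $c$ to $q$
adds $2c$ to $f$, it determines the constant too.
\end{proof}

This yields a version of Pachter and Speyer's theorem for distances, which
is all that we need.

\begin{theorem}\label{thm:unique}
Let $k\ge 2$, and let $Z$ be a set of $2k-1$ common leaves of weighted
trees $T$ and $T'$. If $D_T$ and $D_{T'}$ agree on $\binom Zk$, then
$d_T(a,b)=d_{T'}(a,b)$ for all $a,b\in Z$.
\end{theorem}

\begin{proof}
Let $a,b\in Z$ be distinct. By \eqref{eq:swap} and Lemma~\ref{lem:minmax},
with $m=k-1$ and $W=Z\setminus\{a,b\}$, the two trees give the same
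function $q$ on $W$. In other words, $\Delta:=d_T-d_{T'}$ satisfies
$\Delta(a,x)=\Delta(b,x)$ for all distinct $a,b,x\in Z$. So $\Delta$ takes
a single value $c$ on all pairs of distinct elements of~$Z$.
Corollary~\ref{cor:shift}, applied to any $A\in\binom Zk$, gives $ck/2=0$.
\end{proof}

We can now patch distances together in the manner of \citet{HHMS12}.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Necessity was noted in Section~\ref{sec:prelim}. For sufficiency, let $D$
be the given $k$-dissimilarity. For each $Y\in\binom X{2k}$, choose a
weighted tree $T_Y$ of the required kind (non-negative or equidistant) that
represents the restriction of $D$ to~$Y$.

Let $a,b\in X$ be distinct. We claim that $\delta(a,b):=d_{T_Y}(a,b)$ is
the same for all $Y$ containing $a$ and $b$. Any two such sets are linked
by a sequence of such sets in which consecutive members share $2k-1$
elements, and consecutive members give the same value by
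Theorem~\ref{thm:unique}. This proves the claim.

Every $4$-element subset of $X$ lies in some $Y$, on which $\delta$ is
represented by $T_Y$. By Theorem~\ref{thm:classical}, therefore, $\delta$
is represented by a weighted tree $T$ on $X$ of the required kind. Finally,
every $A\in\binom Xk$ lies in some $Y$, on which $d_T=\delta=d_{T_Y}$. So
Corollary~\ref{cor:shift} with $c=0$ gives $D_T(A)=D_{T_Y}(A)=D(A)$.
\end{proof}

\section{Sharpness of the bound}\label{sec:sharp}

The following example proves Theorem~\ref{main}(ii). It is a stripped-down
variant of the examples in \citet[Section~4]{HHMS12}, from which we take
the idea of trading weight between the edges at the root and the edges at
the leaves. An earlier example for treelike $3$-dissimilarities is due to
\citet{CF07}.

\begin{exmp}
Let $k\ge 3$ and $|X|\ge 2k$. Fix $P\in\binom Xk$ and, for
$A\in\binom Xk$, put
\[
D(A):=\begin{cases} k,&\text{if } A=P,\\ 2k,&\text{otherwise.}\end{cases}
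\]
Consider any $Z\in\binom X{2k-1}$. If $P\not\subseteq Z$, let $T_Z$ be the
star on $Z$ with all weights equal to~$2$, rooted at its center. If
$P\subseteq Z$, form $T_Z$ from a star on $P$ and a star on $Z\setminus P$,
both with all weights equal to~$1$, by joining each center to a new root by
an edge of weight $k/2$. In the second case $|Z\setminus P|=k-1$, so every
$k$-element subset of $Z$ other than $P$ meets both stars and spans a
subtree of weight $2k$, while $P$ spans one of weight~$k$. Hence in both
cases $T_Z$ represents the restriction of $D$ to $Z$, which is therefore
treelike and equidistant.

Now suppose that a weighted tree $T$ represents $D$, and pick distinct
$a,b,c\in P$. Applying Theorem~\ref{thm:unique} to $T$ and $T_Z$ for a set
$Z$ that contains $P$ gives $d_T(a,b)=2$. Applying it for a set $Z$ that
contains $a$ and $b$ but not $c$, which exists since $|X|\ge 2k$, gives
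$d_T(a,b)=4$. This contradiction shows that $D$ is neither treelike nor
equidistant.\qed
\end{exmp}

\begin{thebibliography}{99}

\bibitem[Baldisserri and Rubei(2015)]{BR15}
Baldisserri, A., and Rubei, E. (2015),
``Families of multiweights and pseudostars'', arXiv:1512.08494.

\bibitem[Baldisserri and Rubei(2017)]{BR17}
Baldisserri, A., and Rubei, E. (2017),
``A characterization of dissimilarity families of trees'',
\emph{Discrete Applied Mathematics}, 220, 35--45.

\bibitem[Bocci and Cools(2009)]{BC09}
Bocci, C., and Cools, F. (2009),
``A tropical interpretation of $m$-dissimilarity maps'',
\emph{Applied Mathematics and Computation}, 212, 349--356.

\bibitem[Buneman(1971)]{Bun71}
Buneman, P. (1971),
``The recovery of trees from measures of dissimilarity'', in
\emph{Mathematics in the Archaeological and Historical Sciences},
Edinburgh University Press, 387--395.

\bibitem[Chepoi and Fichet(2007)]{CF07}
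Chepoi, V., and Fichet, B. (2007),
``A note on three-way dissimilarities and their relationship with two-way
dissimilarities'', in \emph{Selected Contributions in Data Analysis and
Classification}, Springer, 465--475.

\bibitem[Herrmann et~al.(2012)]{HHMS12}
Herrmann, S., Huber, K.T., Moulton, V., and Spillner, A. (2012),
``Recognizing treelike $k$-dissimilarities'',
\emph{Journal of Classification}, 29, 321--340; arXiv:1206.1374.

\bibitem[Herrmann and Moulton(2012)]{HM12}
Herrmann, S., and Moulton, V. (2012),
``The split decomposition of a $k$-dissimilarity map'',
\emph{Advances in Applied Mathematics}, 49, 39--56; arXiv:1008.1703.

\bibitem[Levy et~al.(2006)]{LYP06}
Levy, D., Yoshida, R., and Pachter, L. (2006),
``Beyond pairwise distances: neighbor-joining with phylogenetic diversity
estimates'', \emph{Molecular Biology and Evolution}, 23, 491--498.

\bibitem[Pachter and Speyer(2004)]{PS04}
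Pachter, L., and Speyer, D. (2004),
``Reconstructing trees from subtree weights'',
\emph{Applied Mathematics Letters}, 17, 615--621; arXiv:math/0311156.

\bibitem[Semple and Steel(2003)]{SS03}
Semple, C., and Steel, M. (2003),
\emph{Phylogenetics}, Oxford University Press.

\end{thebibliography}

\end{document}
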